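\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{MainThm}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Tsm}{\Theta_{\mathrm{sm}}}
\newcommand{\Ms}{M_{\mathrm{sing}}}
\newcommand{\hs}{\check{*}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
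\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}
\title[Monopole Lagrangians and the Theta Divisor]{Monopole Lagrangians of $3$-Manifolds with One End and the Theta Divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using center manifolds and Brill-Noether theory, we extend Nguyen's Lagrangian immersion theorem for monopoles on a $3$-manifold with at least two cylindrical ends to the remaining case of a single end, of arbitrary genus $g$. Outside a subset of codimension at least three, the irreducible monopoles generically form an orientable $g$-manifold with boundary. The limit at infinity immerses the interior as a Lagrangian in the Jacobian and the boundary as a Lagrangian in the theta divisor. We show that the boundary does occur, already for handlebodies of genus at least two.
\end{abstract}

\maketitle
\tableofcontents

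\section{Introduction}

In \cite[Theorem 1]{N}, Nguyen proves that the finite energy monopoles on a connected oriented $3$-manifold with at least two cylindrical ends form a compact orientable manifold after a suitable generic perturbation, and that taking limits along the ends immerses this manifold as a Lagrangian in a product of vortex moduli spaces. This is the analytic basis for Donaldson's field theoretic approach to the Seiberg-Witten invariants \cite{Don}. The second end allows the perturbation to carry flux through each end, which makes the problem at infinity Morse-Bott. With only one end, Stokes' theorem forces the flux to vanish. Handlebodies, knot complements, and the two sides of any connected separating surface are therefore left out.

This paper treats the case of one end. Let $\Sigma$ be its cross-section and $g$ the genus of $\Sigma$. The possible limits of a monopole are now reducible, and they form the Jacobian $\Jac$ of line bundles of degree $g-1$. The Morse-Bott condition fails along the theta divisor $\Theta\subset\Jac$. The smooth part $\Tsm$ of $\Theta$ is a symplectic submanifold of $\Jac$, which the Abel-Jacobi map identifies with a dense open subset of $\Sym^{g-1}(\Sigma)$. Our first main result says that the moduli space gives a Lagrangian in each of $\Jac$ and $\Tsm$.

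\begin{MainThm}\label{Main1}
Let $W$ be a connected oriented Riemannian $3$-manifold with one cylindrical end, of genus $g$. For any spin$^c$ structure and any admissible coclosed perturbation, every monopole on $W$ has finite energy, the moduli space $M$ is compact, and there is a continuous limit map $\partial_\infty:M\to\Jac$. For generic perturbations, the irreducible part of $M$ is a disjoint union $M_0\cup M_\Theta\cup\Ms$ with the following properties.
\begin{enumerate}
\item $M_0\cup M_\Theta$ is open in $M$. It is a smooth orientable $g$-manifold with interior $M_0$ and boundary $M_\Theta$.
\item $\partial_\infty$ restricts to Lagrangian immersions $M_0\to\Jac\setminus\Theta$ and $M_\Theta\to\Tsm$.
\item $\Ms$ has dimension at most $g-3$, and at most $g-4$ if $\Sigma$ is not hyperelliptic.
\end{enumerate}
\end{MainThm}

Admissible perturbations are defined in Section \ref{SecEq}, and Theorem \ref{ThmOne} gives the precise form of the generic statements. The metric is arbitrary. The monopoles in $M_0$ converge exponentially, while those in $M_\Theta$ converge exactly at the rate $1/t$. If $b_2(W)>0$, the cohomology class of the perturbation can be chosen so that there are no reducibles. If in addition $g\le2$, or $g=3$ and $\Sigma$ is not hyperelliptic, then all of $M$ is a compact manifold with boundary, and its boundary is a closed immersed Lagrangian in $\Theta=\Sym^{g-1}(\Sigma)$.

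The closest earlier work concerns genus one, where $\Theta$ is a point. That case was studied by Chen \cite{Chen}, Lim \cite{Lim}, and Carey, Marcolli and Wang \cite{CMW}. In particular, \cite[Theorem 1.2]{CMW} describes the monopoles on a knot complement by immersed curves which end on the reducibles or at the point $\Theta$. We know of no earlier description of the monopoles with limits on $\Theta$ when $g\ge2$. Lagrangian limit maps into vortex moduli spaces were also considered by Q.~Yang \cite{Yang}. D.~Wang \cite{Wang} perturbs the equations on the end by a harmonic $1$-form, which replaces the problem at infinity by one with isolated solutions. Ozsv\'ath and Szab\'o \cite{OS} were led to the theta divisor by the Seiberg-Witten equations on a Heegaard splitting, but the invariant they define from it is a finite dimensional construction.

When $b_2(W)=0$, reducibles cannot be avoided. Our second theorem describes how the irreducibles approach them.

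\begin{MainThm}\label{Main2}
Let $W$ be as in Theorem \ref{Main1}, with $b_2(W)=0$. For generic perturbations, the following hold.
\begin{enumerate}
\item The reducibles form a $g$-torus which covers a Lagrangian subtorus of $\Jac$. Those with limit in $\Theta$ form a set of dimension at most $g-2$. Near the others, $M_0$ is compactified by a second boundary stratum, whose points are pairs consisting of a reducible and a complex line of $L^2$ harmonic spinors.
\item Every reducible with limit in $\Tsm$ lies in the closure of $M_\Theta$.
\end{enumerate}
If $g\ge2$, reducibles as in (ii) exist for a nonempty open set of perturbations.
\end{MainThm}

Thus the boundary in Theorem \ref{Main1} cannot in general be removed by a small perturbation, and the conclusion of \cite[Theorem 1]{N} has to be modified when there is one end. Together with that theorem, our results cover all connected oriented $3$-manifolds with cylindrical ends. We do not determine the local structure of $M$ along $\Ms$, and we do not prove an analogue of the intersection formula \cite[Theorem 2]{N} for separating surfaces.

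We close the introduction with an outline of the proofs. The squared $L^2$ norm $N(t)$ of the spinor on a cross-section is convex. Vanishing of the flux, together with the fact that a product of nonzero holomorphic sections is nonzero, improves this to $\ddot N\ge c_0N^2$. The resulting uniform decay takes the place of the Morse-Bott estimates. We then follow Morgan, Mrowka and Ruberman \cite{MMR} in reducing to a finite dimensional center manifold. Over $\Tsm$, the leading term of the reduced flow is the gradient flow of $\operatorname{Re}(z\alpha\beta)$, as in genus one, and polar coordinates exhibit the set of convergent orbits as a manifold with boundary. Over the singular locus of $\Theta$ we do not solve the reduced flow. Instead we show that a slowly converging orbit is asymptotically self-similar, and that each direction normal to the relevant stratum contributes an unstable direction. Martens' theorem then gives the dimension bound. Finally, we take a fiber product with the monopoles on a compact piece. The idea that transversality of this fiber product makes the limit map an immersion comes from \cite{N}.

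\section{The Seiberg-Witten Equations}\label{SecEq}

Let $W=W_0\cup([0,\infty)\times\Sigma)$, where $W_0$ is compact, connected and oriented, with connected boundary $\Sigma$. The metric is a product on $[-1,\infty)\times\Sigma$. Put $W_T=W_0\cup([0,T]\times\Sigma)$. Fix a spin$^c$ structure, with spinor bundle $S$ and Clifford multiplication $\rho$ taking the volume form to the identity. As in \cite{KM,N}, a monopole is a solution of
$$*F_B+\rho^{-1}(\Psi\Psi^*)_0=\eta,\qquad D_B\Psi=0,$$
where $F_B$ is half the curvature of the determinant line. We call the imaginary $1$-form $\eta$ \emph{admissible} if it is coclosed and equals $\eta^0dt$ for $t\ge0$, with $\eta^0$ independent of $t$.

\medskip
\noindent\textbf{Notation.} We write $\hs$ for the Hodge star of $\Sigma$ and $\Delta=d^*d$. The brackets $\langle\cdot,\cdot\rangle$ denote the real inner product, pointwise or $L^2$ according to context. An unmarked norm $\|\cdot\|$ is an $L^2$ norm.
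\medskip

By Stokes' theorem, both $F_B$ and $*\eta$ integrate to zero over $\Sigma$. We may therefore choose a connection $B_0$ which, for $t\ge0$, is pulled back from $\Sigma$ and satisfies $*F_{B_0}=\eta$. Writing $B=B_0+ib$, the equations become
\begin{equation}\label{SW}
*db+q(\Psi)=\nu,\qquad D_B\Psi=0.
\end{equation}
Here $\nu$ is a real coclosed form supported in $W_0$, and $q$ is defined by $\langle q(\Psi),b\rangle=\frac12\langle i\rho(b)\Psi,\Psi\rangle$. The form $q(\Psi)$ is coclosed whenever $D_B\Psi=0$. At a point where $\Psi\neq0$, the kernel of the derivative $dq_\Psi$ is $\R\, i\Psi$. Reducible solutions exist exactly when $[*\nu]=0$ in $H^2(W;\R)$.

Let $M$ be the space of all smooth solutions of (\ref{SW}) modulo gauge, with the $C^\infty_{\rm loc}$ topology. No condition is imposed at infinity. Let $\cB(W_0)$ be the space of $H^1$ configurations on $W_0$ modulo $H^2$ gauge transformations. Its irreducible part $\cB^*(W_0)$ is a Hilbert manifold.

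\begin{Lemma}\label{LemmaCompact}
There is a bound on $\sup_W|\Psi|$ valid for all monopoles. The space $M$ is compact, and restriction embeds it topologically in $\cB(W_0)$.
\end{Lemma}

\begin{proof}
The Weitzenb\"ock formula gives $\Delta\varphi\le C\varphi-\varphi^2$ for $\varphi=|\Psi|^2$. Let $\chi$ be a cutoff function equal to one on $W_T$ and supported in $W_{T+1}$, with $C^2$ norm independent of $T$. At a positive maximum of $\chi^2\varphi$ we have $\chi\,d\varphi=-2\varphi\,d\chi$, so
$$0\le\Delta(\chi^2\varphi)\le C'\varphi-\chi^2\varphi^2.$$
Hence $\varphi\le C'$ on every $W_T$. This also bounds the curvature, and compactness follows by the usual bootstrapping in Coulomb gauge.

Suppose two monopoles agree on $W_0$, and put both in temporal gauge on the end. On compact time intervals their difference $h$ satisfies $\|\dot h+(0\oplus D)h\|\le C\|h\|$, where $D$ is a fixed Dirac operator on $\Sigma$. A solution of such an inequality which vanishes at one time vanishes identically \cite[Section 7.1]{KM}. So restriction is a continuous injection of a compact space into a Hausdorff space.
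\end{proof}

At a monopole $(B,\Psi)$, the linearized equations and the infinitesimal gauge action are
$$\cH(b,\psi)=\big(*db+dq_\Psi(\psi),\ D_B\psi+i\rho(b)\Psi\big),\qquad \bd\xi=(-d\xi,\ i\xi\Psi).$$
The operator $\cH$ is formally self-adjoint, $\cH\bd=0$, and $\bd^*\cH=0$. The next lemma is essentially due to Taubes; see \cite[Section 2]{CMW}.

\begin{Lemma}\label{LemmaUC}
Let $(B,\Psi)$ be an irreducible monopole. Let $u=(b,\psi)$ be a smooth solution of $\cH u=0$ on the interior of $W_T$, with $db=0$ on some nonempty open set. Then $u=\bd\xi$ for a smooth function $\xi$.
\end{Lemma}

\begin{proof}
The zero set of a nontrivial harmonic spinor has Hausdorff codimension at least two \cite{Bar}. Hence $\Omega=\{\Psi\ne0\}$ meets every connected open set in a dense connected set. On $\Omega$, choose $\xi$ so that $(b',\psi')=u-\bd\xi$ satisfies $\langle\psi',i\Psi\rangle=0$ pointwise. Write $O$ for any term bounded locally on $\Omega$ by a multiple of $|\psi'|+|\nabla\psi'|$. The equations give $b'=O$ and $db'=O$. Applying $D_B$ to $D_B\psi'=-i\rho(b')\Psi$ then gives
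$$\nabla^*\nabla\psi'=-i(d^*b')\Psi+O.$$
Applying $\Delta$ to $\langle\psi',i\Psi\rangle=0$ gives $\langle\nabla^*\nabla\psi',i\Psi\rangle=O$. It follows that $d^*b'=O$, and so $\nabla^*\nabla\psi'=O$.

Where $db=0$ we have $dq_\Psi(\psi')=0$, hence $\psi'=0$. By Aronszajn's unique continuation theorem \cite{Ar}, $\psi'$ vanishes on $\Omega$, and then so does $b'$. Thus $b$ is closed everywhere. On any ball, $-\xi$ differs by a constant from a smooth primitive of $b$, so $\xi$ extends smoothly.
\end{proof}

\section{The Seiberg-Witten Flow}

On the end, put $J=\rho(dt)$ and let $S^\pm$ be its $\pm i$ eigenbundles. For a $1$-form $c$ on $\Sigma$, put $\tilde\rho(c)=J^{-1}\rho(c)=\rho(\hs c)$. Write $b=c(t)+f(t)dt$ and $\Psi=\Upsilon(t)$. Then $D_B=J(\partial_t+if+D_c)$, where $D_c=D_0+i\tilde\rho(c)$ is a self-adjoint Dirac operator on $\Sigma$ which anticommutes with $J$. We have $q(\Psi)=m(\Upsilon)dt+\hs\tau(\Upsilon)$, where
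$$m(\Upsilon)=\tfrac12\big(|\Upsilon_-|^2-|\Upsilon_+|^2\big),\qquad \langle\tau(\Upsilon),c\rangle=\tfrac12\langle i\tilde\rho(c)\Upsilon,\Upsilon\rangle,\qquad |\tau(\Upsilon)|=|\Upsilon_+||\Upsilon_-|.$$
The equations (\ref{SW}) read
\begin{equation}\label{cyl}
\dot c-df=-\tau(\Upsilon),\qquad \dot\Upsilon+if\Upsilon=-D_c\Upsilon,\qquad \hs dc=-m(\Upsilon).
\end{equation}
When $f=0$, the first two are the downward gradient flow of $\frac12\langle D_c\Upsilon,\Upsilon\rangle$. The \emph{energy} of a monopole is $\int_0^\infty(\|\tau(\Upsilon)\|^2+\|D_c\Upsilon\|^2)\,dt$. Since the Dirac equation makes $q(\Psi)$ coclosed, the second equation of (\ref{cyl}) by itself implies
\begin{equation}\label{current}
\dot m=\hs d\tau.
\end{equation}

\subsection{The Theta Divisor}\label{SecTheta}

Let $\fh$ be the space of harmonic $1$-forms on $\Sigma$, with complex structure $\hs$ and K\"ahler form $\omega(a,a')=\int_\Sigma a\wedge a'$. Put $\Jac=\fh/H^1(\Sigma;2\pi\mathbb Z)$. The bundle $S^+$ has degree $g-1$, and for $a\in\fh$ the restriction of $D_a$ to $S^+$ is a Cauchy-Riemann operator. This identifies $\Jac$ with the space of holomorphic line bundles of degree $g-1$. The kernel of $D_a$ splits as $K_a=K_a^+\oplus K_a^-$, and by Riemann-Roch both summands have the same complex dimension $r(a)$. Nonzero elements of $K_a^\pm$ have isolated zeros.

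The theta divisor is $\Theta=\{r\ge1\}$. It is empty if $g=0$. For $g\geq 1$ we use the following classical facts \cite[Chapters I, III, IV, VI]{ACGH}.
\begin{itemize}
\item (Riemann) $\Theta$ is an irreducible ample divisor, with smooth locus $\Tsm=\{r=1\}$.
\item (Clifford, Martens) For $j\ge1$, the set $\{r\ge j\}$ is a subvariety of complex codimension at least $2j-1$. If $j\ge2$ and $\Sigma$ is not hyperelliptic, the codimension is at least $2j$.
\end{itemize}
Fix a partition of $\Jac$ into finitely many complex submanifolds, called \emph{strata}, on each of which $r$ is constant. We take $\Jac\setminus\Theta$ and $\Tsm$ to be strata. We use the same symbols for subsets of $\Jac$ and for their preimages in $\fh$.

\begin{Lemma}\label{LemmaTau}
If $w$ lies in the stratum $Z$ and $\phi\in K_w$, then $\tau(\phi)$ is harmonic and orthogonal to $T_wZ$.
\end{Lemma}

\begin{proof}
By (\ref{current}), $\tau(\phi)$ is closed. Multiplying $\phi_+$ by $i$ replaces $\tau(\phi)$ by $-\hs\tau(\phi)$, so $\tau(\phi)$ is also coclosed. The spaces $K_w$ form a smooth bundle over $Z$. Extend $\phi$ to a section, differentiate $D_w\phi=0$ in a direction $a'\in T_wZ$, and pair with $\phi$. This gives $\langle\tau(\phi),a'\rangle=0$.
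\end{proof}

\subsection{The Flow in Coulomb Gauge}

Let $G$ be the Green's operator on functions on $\Sigma$ and $P$ the orthogonal projection of $1$-forms onto $\fh$. Put
$$X=\fh\oplus H^{1/2}(\Sigma;S),\qquad X^0=\fh\oplus L^2(\Sigma;S).$$
For $x=(a,\Upsilon)\in X$, set $c(x)=a+\hs dGm(\Upsilon)$ and $f(x)=Gd^*\tau(\Upsilon)$. Both lie in $H^1$, since $H^{1/2}\subset L^4$. Consider the equation
\begin{equation}\label{flow}
\dot x=V(x):=\big(-P\tau(\Upsilon),\ -D_{c(x)}\Upsilon-if(x)\Upsilon\big).
\end{equation}
It is invariant under the action of $U(1)$ on spinors, and $V+(0\oplus D_0)$ is a continuous polynomial map $X\to X^0$. Define smooth functions and a $2$-form on $X$ by
\begin{gather*}
N=\|\Upsilon\|^2,\qquad \mu=\int_\Sigma m(\Upsilon),\qquad \cL=\tfrac12\langle D_{c(x)}\Upsilon,\Upsilon\rangle,\qquad \cK=\tfrac12\langle JD_{c(x)}\Upsilon,\Upsilon\rangle,\\
\omega\big((a,\upsilon),(a',\upsilon')\big)=\int_\Sigma a\wedge a'+\langle J\upsilon,\upsilon'\rangle.
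\end{gather*}
A \emph{trajectory} is a continuous weak solution $x:[t_0,\infty)\to X$ of (\ref{flow}) with $\mu=0$.

\begin{Lemma}\label{LemmaFlow}
\hfill
\begin{enumerate}
\item On the end, every monopole is gauge equivalent to $(c(x)+f(x)dt,\Upsilon)$ for a trajectory $x$. Conversely, every trajectory defines in this way a solution of (\ref{cyl}), smooth modulo gauge for $t>t_0$.
\item We have $d\mu(V)=0$ and $\omega(V,\cdot)=-d\cK$. In particular, the linearization of (\ref{flow}) preserves $\omega$.
\item Along a trajectory, $\dot N=-4\cL$ and $\ddot N=4(\|\tau(\Upsilon)\|^2+\|D_{c(x)}\Upsilon\|^2)$ for $t>t_0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) A null-homotopic gauge transformation arranges $d^*c(t)=0$ and $\int_\Sigma f(t)=0$. The third equation of (\ref{cyl}) then says that $\mu=0$ and $c=c(x)$. The exact part of the first equation says that $f=f(x)$. Its harmonic part and the second equation make up (\ref{flow}), and its coexact part follows from (\ref{current}). Finally, a weak solution in $L^4_{\rm loc}$ lies in $H^1$ in local Coulomb gauge, and is then smooth by elliptic regularity.

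(ii) We have $d\mu(a',\upsilon)=\langle iJ\Upsilon,\upsilon\rangle$. This vanishes for $\upsilon=if\Upsilon$ and for $\upsilon=D_c\Upsilon$, whatever $f$ and $c$ are. Next,
$$d\cK(a',\upsilon)=\langle JD_c\Upsilon,\upsilon\rangle+\langle\hs\tau,a'\rangle+\langle\hs\tau,\hs dG\,dm_\Upsilon(\upsilon)\rangle.$$
The last term is $\langle f(x),dm_\Upsilon(\upsilon)\rangle=\langle Jif(x)\Upsilon,\upsilon\rangle$, so $d\cK=-\omega(V,\cdot)$. Symmetry of the second derivative of $\cK$ gives the final assertion. All pairings make sense by the duality of $H^{1/2}$ and $H^{-1/2}$.

(iii) These identities are gauge invariant, and they follow at once from (\ref{cyl}) with $f=0$.
\end{proof}

\section{Asymptotic Convergence and Polynomial Decay}

The following estimate holds uniformly over the Jacobian, including the singular points of $\Theta$.

\begin{Proposition}\label{PropDecay}
Let $x=(a,\Upsilon)$ be a trajectory with $\|\Upsilon(t)\|_{L^4}\le A$ for all $t\ge t_0$. Then $N$ is nonincreasing, $a(t)$ has a limit $a_\infty$, and
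$$N^{3/2}\le C\cL,\qquad N(t)\le C(1+t-t_0)^{-2},\qquad |a(t)-a_\infty|\le CN(t)^{1/2},$$
where $C$ depends on the trajectory only through $A$.
\end{Proposition}

\begin{proof}
We claim that there is $c_0>0$ such that
\begin{equation}\label{key}
\|\tau(\Upsilon)\|^2+\|D_{c(x)}\Upsilon\|^2\ge c_0N^2
\end{equation}
whenever $\mu(x)=0$ and $\|\Upsilon\|_{L^4}\le A$. Otherwise there are $x_j$ for which the left side divided by $N^2$ tends to zero. After harmonic gauge transformations the $a_j$ are bounded. Since $Gm(\Upsilon_j)$ is bounded in $H^2$, a subsequence of $c(x_j)$ converges in $L^4$ to some $c=a+\hs d\xi$ with $\xi\in H^2$. The spinors $\phi_j=\Upsilon_j/\|\Upsilon_j\|$ satisfy $\tau(\phi_j)\to0$ and $D_{c(x_j)}\phi_j\to0$ in $L^2$. By ellipticity, a further subsequence converges in $H^1$ to a spinor $\phi$ with
$$D_c\phi=0,\qquad |\phi_+||\phi_-|=0,\qquad \|\phi_+\|^2=\|\phi_-\|^2=\tfrac12.$$
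The last equality uses $\mu=0$. But $e^{\mp\xi}\phi_\pm$ are then nonzero elements of $K_a^\pm$, and so have isolated zeros. This contradiction proves (\ref{key}).

By Lemma \ref{LemmaFlow}(iii), $\ddot N\ge4c_0N^2$. A bounded convex function on a half-line is nonincreasing, and its derivative tends to zero. Thus $\ddot N$ is integrable, and $N\to0$. The function $\dot N^2-\frac83c_0N^3$ is nonincreasing and tends to zero, so it is nonnegative. This gives $4\cL=-\dot N\ge2c_1N^{3/2}$ for some $c_1>0$. Integrating, $N(t')\le(N(t)^{-1/2}+c_1(t'-t))^{-2}$ for $t'\ge t$. The remaining assertions follow, since $|\dot a|=|P\tau(\Upsilon)|\le CN$.
\end{proof}

\begin{Corollary}\label{CorLimit}
Every monopole on $W$ has finite energy. Its trajectory converges in $X$ to a point $(a_\infty,0)$ at the rate $O(1/t)$, locally uniformly on $M$. The limit defines a continuous map $\partial_\infty:M\to\Jac$. If the monopole is irreducible, then $\Upsilon(t)\ne0$ for all $t\geq 0$.
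\end{Corollary}

\begin{proof}
By Lemma \ref{LemmaCompact}, Proposition \ref{PropDecay} applies with one constant $A$ for all monopoles. The energy equals $\cL(x(0))$. The coefficients $c(x)$ and $f(x)$ are bounded, so the interior estimate for $D_B\Psi=0$ gives $\|\Upsilon(t)\|_{H^{1/2}}\le CN(t-1)^{1/2}$. The map $\partial_\infty$ is the uniform limit of the continuous maps given by $a(t)$. If $N(T)=0$, then $\Psi$ vanishes for $t\ge T$, and hence everywhere by unique continuation.
\end{proof}

We next construct a center manifold, with a version of its stable foliation. This is the standard Lyapunov-Perron construction (compare \cite{MMR}). We give the proof because we need it to respect $\mu$ and $\omega$.

Let $X^s_a$ and $X^u_a$ be the positive and negative spectral subspaces of $D_a$ in $H^{1/2}$, with projections $\Pi^s_a$ and $\Pi^u_a$. They are exchanged by $J$. Fix $a_0\in\fh$, put $x_0=(a_0,0)$, and omit the subscript when $a=a_0$. Then $X=X^c\oplus X^s\oplus X^u$, where $X^c=\fh\oplus K_{a_0}$.

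\begin{Lemma}\label{LemmaCenter}
Let $k\ge2$. There are a ball $U\subset X$ about $x_0$, a constant $\delta>0$, and a modification of $V$ outside $U$ with the following properties. The modified equation defines a flow on a $U(1)$-invariant $C^k$ submanifold $\cC$, which is a graph over $X^c$. Let $x_p$ denote the orbit of $p\in\cC$. There is an equivariant $C^k$ map $\Phi:\cC\times X^s\to X$ such that:
\begin{enumerate}
\item $\Phi(p,v)$ is the initial value of a solution $x_{p,v}$ of the modified equation with
$$\|x_{p,v}(t)-x_p(t)\|_X\le Ce^{-2\delta t}\|v\|_X,\qquad t\geq 0.$$
Moreover $x_{p,v}(t)=\Phi\big(x_p(t),\Pi^s(x_{p,v}(t)-x_p(t))\big)$ and $\mu(\Phi(p,v))=\mu(p)$.
\item $\Phi$ is an embedding near $(x_0,0)$. Every solution that starts sufficiently near $x_0$ and stays in $U$ equals $x_{p,v}$ for a unique $(p,v)$ near $(x_0,0)$. The derivative $\partial_v\Phi$ differs from the inclusion of $X^s$ by a compact operator.
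\item $\cC$ contains $\fh\times0$. If $a$ is near $a_0$ and $r(a)=r(a_0)$, then $T_{(a,0)}\cC=\fh\oplus K_a$, and the image of $\partial_v\Phi$ at $((a,0),0)$ is $X^s_a$.
\item If $x_p$ and $x_{p,v}$ stay in $U$ for $t\ge0$, then at $(p,v)$ the form $\Phi^*\omega$ is the pullback of $\omega|_\cC$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Take $x_0$ as origin and write $V(x)=-\Lambda x+F(x)$ with $\Lambda=0\oplus D_{a_0}$. The map $F:X\to X^0$ vanishes to second order at $0$. Multiply it by a radial cutoff function which equals one on $U$ and vanishes outside the ball of twice the radius. Then $F$ and all its derivatives are bounded, and $\sup\|dF\|$ is as small as we wish if $U$ is small.

Let $4\delta$ be less than the first positive eigenvalue of $D_{a_0}$, and put $\epsilon=\delta/(k+1)$. For $t>0$, the operators $e^{-t\Lambda}\Pi^s$ and $e^{t\Lambda}\Pi^u$ from $X^0$ to $X$ are compact, with norm at most $Ct^{-1/2}e^{-3\delta t}$. Consequently the equation $\dot x+\Lambda x=\varphi$ has a unique solution, depending boundedly on the data, in each of the following settings. We measure $x$ in $X$ and $\varphi$ in $X^0$.
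\begin{itemize}
\item[(a)] On $\R$, with the $X^c$ component of $x(0)$ given, in the norm $\sup e^{-\beta|t|}\|\cdot\|$, where $\epsilon\le\beta\le\delta$.
\item[(b)] On $[0,\infty)$, with $\Pi^sx(0)$ given, in the norm $\sup e^{\beta t}\|\cdot\|$, where $\delta\le\beta\le2\delta$.
\item[(c)] On $[0,\infty)$, with $(1-\Pi^u)x(0)$ given, in the norm $\sup e^{-\epsilon t}\|\cdot\|$.
\end{itemize}
Choose $U$ so small that the corresponding nonlinear problems are contractions. Setting (a) with $\beta=\epsilon$ gives one solution for each point of $X^c$, and we let $\cC$ be the set of their initial values. Setting (b) with $\beta=2\delta$ gives a unique $h$ with
$$\dot h+\Lambda h=F(x_p+h)-F(x_p),\qquad\Pi^sh(0)=v.$$
Put $x_{p,v}=x_p+h$. Uniqueness gives the equivariance and the compatibility with time translation.

To prove differentiability, first multiply $F$ by a compactly supported cutoff function of $t$, equal to one for $|t|\le n$. The fixed point problems are then smooth, and so are their solutions as functions of the data. Differentiating $j\le k+1$ times gives linear equations in the settings (a) and (b). In the equation for $h$, every source term contains $h$ or one of its lower derivatives as a factor. By induction, the $j$th derivatives of $x_p$ and $h$ are
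\begin{equation}\label{derivs}
O(e^{j\epsilon|t|})\qquad\text{and}\qquad O(e^{(j\epsilon-2\delta)t})
\end{equation}
respectively, uniformly in $n$ and for bounded data. As $n\to\infty$, the solutions converge uniformly for bounded data, in the norms with $\beta=\epsilon$ and $\beta=2\delta-\epsilon$. A uniformly convergent sequence of maps which is bounded in $C^{k+1}$ converges in $C^k$ on smaller balls. Thus $\cC$ and $\Phi$ are $C^k$, and (\ref{derivs}) persists for $j\le k$.

Both $\Lambda x$ and $V(x)$ are annihilated by $d\mu$, so the modified equation conserves $\mu$. Since $\mu(x_{p,v}(t))-\mu(x_p(t))\to0$, we obtain (i). The same reasoning, with Lemma \ref{LemmaFlow}(ii) and (\ref{derivs}), proves (iv).

At $(a,0)$ the linearized equation is $\dot x+(0\oplus D_a)x=0$. Under the hypothesis of (iii), the nonzero eigenvalues of $D_a$ exceed $3\delta$ in absolute value. Uniqueness in (a) and (b) then gives (iii). In particular, $(1-\Pi^u)\Phi$ is a local diffeomorphism at $(x_0,0)$, and uniqueness in (c) gives the first two assertions of (ii). Finally, $\Pi^s\partial_v\Phi$ is the identity, $X^c$ is finite dimensional, and
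$$\Pi^u\partial_v\Phi=-\int_0^\infty e^{t\Lambda}\Pi^u\,dF(x_{p,v}(t))\,\partial_vh(t)\,dt$$
is a norm convergent integral of compact operators.
\end{proof}

\section{The Moduli Space}

We divide the irreducible monopoles into three classes. Let $M_0$ consist of those with limit outside $\Theta$. Let $M_\Theta$ consist of those whose limit lies in $\Tsm$ and whose trajectory does not converge exponentially. Let $\Ms$ consist of the rest.

Fix a separable Hilbert space $\cP$ which is continuously and densely embedded in the space of smooth real coclosed $1$-forms supported in $[-1,0]\times\Sigma$. One obtains such a space by completing the span of a dense sequence with suitable weights. A property is \emph{generic} if it holds on a residual subset of $\cP$. Lemma \ref{LemmaCompact}, Corollary \ref{CorLimit} and the following statement together prove Theorem \ref{Main1}.

\begin{Theorem}\label{ThmOne}
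Let $\eta$ be admissible. For generic $\zeta\in\cP$, the moduli space $M\subset\cB(W_0)$ for the perturbation $\eta+i\zeta$ has the following properties.
\begin{enumerate}
\item $M_0\cup M_\Theta$ is open in $M$, and is a smooth orientable $g$-dimensional submanifold of $\cB^*(W_0)$ with boundary $M_\Theta$.
\item The maps $\partial_\infty:M_0\to\Jac$ and $\partial_\infty:M_\Theta\to\Tsm$ are smooth Lagrangian immersions with respect to $\omega$.
\item $\Ms$ is contained in a countable union of $C^1$ submanifolds of $\cB^*(W_0)$ of dimension at most $g-3$, or at most $g-4$ if $\Sigma$ is not hyperelliptic.
\end{enumerate}
\end{Theorem}

We first study the flow on $\cC$, then the equations on $W_T$, and finally their fiber product.

\subsection{The Semi-Infinite Cylinder}

If $r(a_0)=0$, then $\cC=\fh\times0$ consists of fixed points. Suppose that $a_0$ lies in a stratum $Z$ of complex codimension $n$, on which $r\ge1$. Write points of $\fh$ near $a_0$ as $a=w+z$, with $w\in Z$ and $z\perp T_wZ$. Let $\phi$ be the orthogonal projection of $\Upsilon$ to $K_w$, and put $y=(z,\phi)$. After choosing unitary trivializations of the normal bundle and of the bundles $K^\pm_w$, the pair $(w,y)$ gives coordinates on $\cC$ near $x_0$. Define the cubic polynomial
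$$L_w(z,\phi)=\langle\tau(\phi),z\rangle.$$

By Lemma \ref{LemmaCenter}(iii), the function $\Upsilon-\phi$ on $\cC$ vanishes when $\phi=0$, and its derivative in $\phi$ vanishes when $y=0$. So $\Upsilon=\phi+O(|\phi||y|)$. Substituting this in (\ref{flow}), and using Lemma \ref{LemmaTau} and the orthogonality of $D_w\Upsilon$ to $K_w$, we obtain
\begin{equation}\label{normal}
\dot w=O(|\phi|^2|y|),\qquad \dot z=-\nabla_zL_w+O(|\phi|^2|y|),\qquad \dot\phi=-\nabla_\phi L_w+O(|\phi||y|^2).
\end{equation}
In the same way,
\begin{equation}\label{functions}
\begin{aligned}
N&=|\phi|^2+O(|\phi|^2|y|), &\qquad \mu&=\tfrac12(|\phi_-|^2-|\phi_+|^2)+O(|\phi|^2|y|),\\
\cL&=L_w(z,\phi)+O(|\phi|^2|y|^2), & \cK&=-L_w(\hs z,\phi)+O(|\phi|^2|y|^2).
\end{aligned}
\end{equation}
Here $|\phi|$ denotes the $L^2$ norm. All remainders are of class $C^{k-1}$. Below we rescale the variables and divide remainders by monomials that bound them. By Taylor's theorem this costs a bounded number of derivatives. Given $l$, we take $k$ so large that all the resulting objects are at least $C^l$.

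Let $\cS$ be the set of $p\in\cC$ with $\mu(p)=0$ whose forward orbit stays in a fixed, sufficiently small neighborhood of $x_0$. By Proposition \ref{PropDecay}, each such orbit converges to a point of $\fh\times0$. Since $\cK$ is conserved, it vanishes on $\cS$.

\begin{Proposition}\label{PropSmooth}
Let $a_0\in\Tsm$. Near $x_0$, the set $\cS\setminus(\fh\times0)$ is a $C^l$ submanifold with boundary of $\cC$, of dimension $2g+2$. Orbits of interior points converge to points outside $\Theta$. Orbits in the boundary $\cS_\Theta$ converge to points of $\Tsm$, and along them $t^2N$ has a positive limit. The limit map $\pi:\cS_\Theta\to\Tsm$ is $C^l$ and satisfies $\pi^*\omega=\omega|_{\cS_\Theta}$.
\end{Proposition}

\begin{proof}
Choose unit sections $e^\pm_w$ of $K^\pm_w$ and write $\phi=\alpha e^+_w+\bar\beta e^-_w$. The Hermitian product of $i\tilde\rho(z)e^+_w$ with $e^-_w$ is complex linear in $z$. It is nonzero on the normal line, by Lemma \ref{LemmaTau} and because $\tau(e^+_w+e^-_w)\ne0$. So we can identify the normal line unitarily with $\C$ in such a way that
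$$L_w=\kappa\operatorname{Re}(z\alpha\beta),\qquad\kappa=\kappa(w)>0.$$
On $\cS$, the inequality $N^{3/2}\le C\cL$ and (\ref{functions}) give $|\phi|\le C(|z|+|y|^2)$. Hence there is a constant $\sigma_1>2$ such that $|\phi|\le\sigma_1|z|$ on $\cS$. Introduce polar coordinates
$$z=\varrho e^{i\theta},\qquad(\alpha,\beta)=\varrho\sigma(\hat\alpha,\hat\beta),\qquad|\hat\alpha|^2+|\hat\beta|^2=2,$$
with $0\le\sigma\le\sigma_1$ and $\varrho\ge0$ small. By (\ref{functions}), the functions
$$\frac{2\mu}{\varrho^2\sigma^2}=|\hat\beta|^2-|\hat\alpha|^2+O(\varrho),\qquad \frac{\cL+i\cK}{\kappa\varrho^3\sigma^2}=e^{i\theta}\hat\alpha\hat\beta+O(\varrho)$$
extend differentiably to $\varrho\sigma=0$. Let $\cY$ be the set on which the first vanishes and the second is real and positive. By the implicit function theorem, $\cY$ is a manifold with corners of dimension $2g+2$. It has coordinates $(w,\vartheta,\varrho,\sigma)$, where $\vartheta=(\arg\hat\alpha,\arg\hat\beta)$. On $\cY$, each of $|\hat\alpha|$, $|\hat\beta|$ and $e^{i\theta}\hat\alpha\hat\beta$ equals $1+O(\varrho)$. Every point of $\cS$ with $\phi\ne0$ lies in $\cY$ and has $\sigma<\sigma_1$.

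By (\ref{normal}), the vector field $V/(\kappa\varrho)$ extends to $\varrho\sigma=0$. It is tangent to $\cY$, since $\mu$ and $\cK$ are conserved. Its flow on $\cY$ is
\begin{equation}\label{polar}
\varrho'=-\varrho\sigma^2(1+O(\varrho)),\quad \sigma'=\sigma(\sigma^2-1+O(\varrho)),\quad \vartheta'=O(\varrho),\quad w'=O(\varrho^2\sigma^2).
\end{equation}
The set $\{\varrho=0,\ \sigma=1\}$ is a manifold of fixed points with normal eigenvalues $-1$ and $2$. By the stable manifold theorem for normally hyperbolic manifolds of fixed points \cite{Fen}, its stable manifold is a $C^l$ graph $\sigma=\sigma_0(w,\vartheta,\varrho)$ with $\sigma_0=1+O(\varrho)$. Invariance of this graph gives
$$(\sigma-\sigma_0)'=(\sigma-\sigma_0)\big(\sigma(\sigma+1)+O(\varrho)\big).$$
Along every orbit $\varrho$ decreases, and $|w'|\le C\varrho|\varrho'|$. There are three cases for an orbit with $\varrho\sigma>0$.
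\begin{itemize}
\item If $\sigma>\sigma_0$, then $\sigma$ reaches $\sigma_1$ in finite time. The orbit is not in $\cS$.
\item If $\sigma<\sigma_0$, then $\sigma$ falls below $1/2$ in finite time and afterwards decays exponentially. So $\varrho$ has a positive limit, and the orbit converges to a point outside $\Theta$.
\item If $\sigma=\sigma_0$, then in the original time $\dot\varrho=-\kappa\varrho^2(1+O(\varrho))$. So the orbit converges to a point $w$ of $\Tsm$, and $t^2N\to2/\kappa(w)^2$.
\end{itemize}
In the last two cases an orbit that starts near $x_0$ stays near $x_0$. Thus, near $x_0$,
$$\cS\setminus(\fh\times0)=\{\varrho>0,\ 0<\sigma\le\sigma_0\}\subset\cY.$$

On the hypersurface $\{\sigma=\sigma_0\}$, equation (\ref{polar}) shows that $V/\varrho^2$ extends to $\varrho=0$ and is transverse to this face. The map $\pi$ is obtained by following this vector field to $\varrho=0$ and reading off $w$, so it is $C^l$. The pullback of $\omega$ to the hypersurface is closed. It has $V/\varrho^2$ in its kernel, because $\omega(V,\cdot)=-d\cK$ and $\cK=0$ there. It is therefore the pullback along the flow of its restriction to $\varrho=0$, and this restriction is $w^*\omega$.
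\end{proof}

On the deeper strata we need only an upper bound for the size of $\cS$.

\begin{Proposition}\label{PropDeep}
There are countably many $U(1)$-invariant $C^l$ submanifolds of $\cC$, contained in $\mu^{-1}(0)$ and of dimension at most $2g+4r-2n-1$, with the following property. Let $x$ be a nonconstant trajectory in $\cS$ whose limit lies in $Z$. Then $t^2N$ has a positive limit, and $x(T)$ lies in one of these submanifolds for every large integer $T$.
\end{Proposition}

\begin{proof}
Put $\lambda=1/t$ and $Y=ty$, and let a prime denote differentiation with respect to $\log t$. Then (\ref{normal}) becomes an autonomous system
\begin{equation}\label{selfsim}
\lambda'=-\lambda,\qquad w'=O(\lambda^2|Y|^3),\qquad Y'=Y-\nabla L_w(Y)+O(|\lambda||Y|^3),
\end{equation}
which extends differentiably across $\lambda=0$. Since the limit $w_\infty$ of $x$ lies in $Z$, Proposition \ref{PropDecay} gives $|y|\le C/t$. So $Y$ is bounded and $w=w_\infty+O(\lambda^2)$.

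We first show that $Y$ converges. Consider the polynomial
$$E(Y,\lambda)=L_{w_\infty}(Y)-\tfrac12|Y|^2+C_1\lambda^2.$$
We have $Y'=-\nabla_YE+O(\lambda)$. If $C_1$ is large, then $-E'\ge c_2|\nabla E|^2$ and $|(Y,\lambda)'|\le C|\nabla E|$ along our orbit. Thus $E$ decreases to a limit $E_\infty$. The gradient inequality for real analytic functions \cite{Loj} gives $|E-E_\infty|^{1-\epsilon}\le C|\nabla E|$ near the compact limit set of the orbit, for some $\epsilon>0$. Therefore eventually
$$|(Y,\lambda)'|\le-C\big((E-E_\infty)^\epsilon\big)'.$$
The orbit has finite length, and converges to a fixed point $(w_\infty,Y_\infty,0)$ of (\ref{selfsim}).

For small $Y$ we have $(|Y|^2)'\ge|Y|^2$. Hence $Y_\infty\ne0$, since $x$ is not constant. Write $Y_\infty=(z_\infty,\phi_\infty)$. The fixed point equation gives $z_\infty=\tau(\phi_\infty)$, so $\phi_\infty\ne0$, and $t^2N\to|\phi_\infty|^2>0$.

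By (\ref{functions}), the function $\lambda^{-2}\mu$ extends across $\lambda=0$, with nonzero derivative in $Y$ at the fixed point. Its zero set is thus locally an invariant manifold of dimension $2g+4r$, which contains our orbit. We restrict (\ref{selfsim}) to this manifold. On the invariant subset $\{\lambda=0,\ w=w_\infty\}$, the linearized vector field is the symmetric operator $1-\operatorname{Hess}L_{w_\infty}$, acting on the tangent space to the cone $|\phi_+|=|\phi_-|$. This tangent space contains all $2n$ real $z$-directions. Since $L_w$ is linear in $z$, the quadratic form of the operator is positive definite on these directions. So the fixed point has at least $2n$ positive eigenvalues.

The group $U(1)$ acts freely near the fixed point, and passing to the quotient removes only a zero eigenvalue. By the center-stable manifold theorem \cite[Theorem III.7]{Shub}, the forward orbits in the quotient that stay near the fixed point lie in a $C^l$ submanifold tangent to the center-stable subspace. Its preimage has dimension at most $2g+4r-2n$. The covector $d\lambda$ has eigenvalue $-1$, so it vanishes on the unstable subspace and is nonzero on the center-stable subspace. For large $T$, the slice $\lambda=1/T$ therefore gives a submanifold of $\cC$ of dimension at most $2g+4r-2n-1$. To finish, cover the set of all such fixed points by countably many of the neighborhoods just used.
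\end{proof}

\subsection{The Compact Piece}

Fix an integer $T\ge1$ and identify $\Sigma$ with $\partial W_T$. We use Khandhawit's double Coulomb slice \cite{Kh}:
$$\cT=\{(b,\Psi)\in H^1(W_T): d^*b=0,\ d^*(b|_\Sigma)=0\},\qquad \cT'=\{(b,\psi)\in L^2(W_T):d^*b=0\}.$$
Here $b|_\Sigma$ is the pullback of $b$. Every configuration is moved into $\cT$ by a gauge transformation $e^{i\xi}$, with $\xi$ unique up to a constant: one solves first for $\xi|_\Sigma$, and then a Dirichlet problem. Let $\Pi$ be the orthogonal projection onto coclosed forms, and define
\begin{align*}
\cF&:\cT\to\cT', & \cF(b,\Psi)&=(*db+\Pi q(\Psi)-\nu,\ D_B\Psi),\\
R&:\cT\to X, & R(b,\Psi)&=(P(b|_\Sigma),\ \Psi|_\Sigma).
\end{align*}
Since harmonic spinors have coclosed $q(\Psi)$, the solutions of $\cF(\gamma)=(\zeta,0)$ are exactly the monopoles in $\cT$ for the perturbation $\eta+i\zeta$. They satisfy $\mu(R\gamma)=0$. At such a solution $d\cF=(\Pi\oplus1)\cH$, and $d\cF(u)=0$ implies $\cH u=0$ because $\bd^*\cH=0$. For $u,u'\in\cT$, Green's formula reads
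\begin{equation}\label{Green}
\langle\cH u,u'\rangle-\langle u,\cH u'\rangle=\omega(Ru,Ru'),
\end{equation}
since the wedge pairing of coclosed $1$-forms on $\Sigma$ depends only on their harmonic parts. Taking $u'=(0,i\Psi)$ shows that the functional
$$\varepsilon=\big((0,i\Psi),\,d\mu\big)\in\cT'\oplus X^*$$
annihilates the image of $(d\cF,R)$.

\begin{Lemma}\label{LemmaAnn}
Let $\gamma\in\cT$ be the restriction of an irreducible monopole on $W$. If $(u^*,\ell)\in\cT'\oplus X^*$ annihilates the image of $(d\cF_\gamma,R)$, and $u^*$ is orthogonal to $\cP$, then $(u^*,\ell)$ is a multiple of $\varepsilon$.
\end{Lemma}

\begin{proof}
Let $u$ be smooth and supported in the interior of $W_T$. We can write $u=u_0+\bd\xi$ with $\xi|_\Sigma=0$, $u_0\in\cT$ and $Ru_0=0$. Then $\langle\cH u,u^*\rangle=\langle d\cF(u_0),u^*\rangle=0$. So $u^*=(b^*,\psi^*)$ solves $\cH u^*=0$ and $d^*b^*=0$ weakly, and is smooth in the interior. Orthogonality to $\cP$ gives $db^*=0$ on $(-1,0)\times\Sigma$. By Lemma \ref{LemmaUC}, $u^*=\bd\xi$ for some function $\xi$. This function is harmonic, and it lies in $H^1(W_T)$ because $d\xi\in L^2$.

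Now let $u\in\cT$ be smooth, with tangential boundary value $(c,\upsilon)$. Integrating by parts and using $\bd^*\cH=0$, we get
$$\ell(Ru)=-\langle\cH u,\bd\xi\rangle=\int_\Sigma\xi\,\big(\hs dc+dm_\Upsilon(\upsilon)\big).$$
We may take $\upsilon=0$ and $c$ an arbitrary coexact form, in which case $Ru=0$. So $\xi$ is constant on $\Sigma$, and hence on $W_T$. Since the vectors $Ru$ are dense in $X$, the same formula now gives $\ell=\xi\,d\mu$.
\end{proof}

Let $\cN\subset\cC\cap\mu^{-1}(0)$ be a $U(1)$-invariant $C^l$ submanifold of dimension $e$, and put $r=r(a_0)$. For $(\gamma,p,v)\in\cT\times\cN\times X^s$, with $(p,v)$ near $(x_0,0)$, consider the system
\begin{equation}\label{fiber}
\cF(\gamma)=(\zeta,0),\qquad R\gamma=\Phi(p,v).
\end{equation}
Its linearization for fixed $\zeta$ is
$$\cE(u,p',v')=\big(d\cF(u),\ Ru-d\Phi(p',v')\big)\in\cT'\oplus X.$$
We call a solution \emph{genuine} if $\gamma$ is irreducible and both $x_p$ and $x_{p,v}$ stay in $U$. In that case $x_{p,v}$ is a trajectory. By the third equation of (\ref{cyl}), the tangential boundary value of $\gamma$ is the initial value of the corresponding solution on the cylinder. The two therefore join to a weak solution on $W$, which is smooth modulo gauge. So a genuine solution determines a point of $M$.

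\begin{Proposition}\label{PropTrans}
Put $d=e-g-2r$ and suppose $l>\max(d+1,0)$. For generic $\zeta$, the following hold at every genuine solution of (\ref{fiber}). The annihilator of the image of $\cE$ is spanned by $\varepsilon$. The nearby solutions form a $C^l$ manifold of dimension $d+1$, with tangent space $\ker\cE$. Its quotient by $U(1)$ is locally embedded in $\cB^*(W_0)$ by restriction.
\end{Proposition}

\begin{proof}
By Lemma \ref{LemmaCenter}(ii), $\cE$ differs by a compact operator from
$$(b,\psi,p',v')\mapsto\big(*db,\ D_B\psi,\ (0,\psi|_\Sigma)-v'\big).$$
By Hodge theory, $*d$ maps the forms in $\cT$ to the coclosed forms with kernel $H^1(W;\R)$ and cokernel $H^2(W;\R)$. Its index is $b_1(W)-b_2(W)=g$. The boundary conditions $\psi|_\Sigma\in K_{a_0}\oplus X^s$ and $\psi|_\Sigma\in X^s$ define mutually adjoint Fredholm problems for $D_B$ \cite{APS}. Their complex indices differ by $2r$, so the first has complex index $r$. Since $\dim X^c=2g+4r$, the operator $\cE$ is Fredholm of index
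$$g+2r+e-(2g+4r)=d.$$

By Corollary \ref{CorLimit}, the spinor component of $R\gamma$ is nonzero, so $\mu^{-1}(0)$ is a smooth hypersurface near $R\gamma$. If the first equation of (\ref{fiber}) holds, both sides of the second lie in this hypersurface. Locally we may thus replace the second equation by its projection to the tangent hyperplane, without changing the solution set. The new system has index $d+1$. By Lemma \ref{LemmaAnn}, its linearization is onto when $\zeta$ is allowed to vary. Near the genuine solutions, the parametrized solution space is therefore a separable $C^l$ Hilbert manifold, and its projection to $\cP$ is Fredholm of index $d+1$. The Sard-Smale theorem gives the first two assertions.

Suppose that $(u,p',v')\in\ker\cE$ and that $u$ is tangent to the gauge orbit on $W_0$. By Lemma \ref{LemmaUC}, $u=\bd\xi$ on $W_T$, and the slice conditions force $\xi$ to be constant. Since $d\Phi$ is injective, $(u,p',v')$ is tangent to the $U(1)$ orbit.
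\end{proof}

\subsection{Proof of Theorem \ref{ThmOne}}

For each $l>g+1$ and each stratum $Z$, choose countably many points $a_0\in Z$ such that the small neighborhoods on which the preceding results apply cover $Z$. For each $a_0$, let $\cN$ range over the following manifolds:
$$
\begin{array}{l|l|l}
\text{stratum}&\cN&d=e-g-2r\\ \hline
r=0&\fh\times0&g\\
r=1&\cS_\Theta&g-1\\
r\ge1&Z\times0&g-2n-2r\\
r\ge2&\text{those of Proposition \ref{PropDeep}}&\text{at most }g+2r-2n-1.
\end{array}
$$
We take $\zeta$ to be generic in the sense of Proposition \ref{PropTrans} for all these choices and all integers $T\ge1$.

Given an irreducible monopole, choose $a_0$ in the stratum of its limit, with the limit in the chosen neighborhood. By Corollary \ref{CorLimit} and Lemma \ref{LemmaCenter}, for large $T$ its trajectory satisfies $x(T)=\Phi(p,v)$ with $p\in\cS$. The same holds, with the same $T$, for all nearby monopoles, and $(p,v)$ depends continuously on the monopole. The orbit of $p$ is exponentially asymptotic to $x$. By Propositions \ref{PropSmooth} and \ref{PropDeep}, the monopole converges exponentially if $p$ is a fixed point, and otherwise $t^2N$ has a positive limit.

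\medskip
\noindent\emph{The singular set.} A monopole in $\Ms$ gives a genuine solution of (\ref{fiber}) for some $\cN$ in the last two rows of the table. In the third row, $d\le g-4$. In the fourth, the bound $n\ge2r-1$ of Section \ref{SecTheta} gives $d\le g-2r+1\le g-3$. If $\Sigma$ is not hyperelliptic, then $n\ge2r$ and $d\le g-5$. This proves (iii).

\medskip
\noindent\emph{The smooth structure.} At a point of $M_0$, take $\cN=\fh\times0$. All nearby solutions of (\ref{fiber}) are genuine, and they account for all nearby monopoles. So $M$ is locally a $C^l$ submanifold of $\cB^*(W_0)$ of dimension $g$.

At a point of $M_\Theta$ we have $p\in\cS_\Theta$. Consider (\ref{fiber}) with $\cN$ replaced by the larger manifold $\cY\cap\{\varrho\sigma>0\}$. The projected system is already regular when $p$ is confined to the hypersurface $\cS_\Theta$. Hence the solutions modulo $U(1)$ form a $g$-manifold, on which $\sigma-\sigma_0$ has nonzero derivative. It is locally embedded in $\cB^*(W_0)$ as in Proposition \ref{PropTrans}. By Proposition \ref{PropSmooth}, the nearby monopoles are exactly the solutions with $\sigma\le\sigma_0$. They lie in $M_\Theta$ when equality holds and in $M_0$ otherwise.

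Thus $M_0\cup M_\Theta$ is open in $M$, and is a $C^l$ submanifold with boundary $M_\Theta$. The restrictions of $\partial_\infty$ to $M_0$ and to $M_\Theta$ are $C^l$. Since $l$ is arbitrarily large, all of these are smooth.

\medskip
\noindent\emph{The Lagrangian immersions.} We treat $\cN=\fh\times0$ and $\cN=\cS_\Theta$ together. In both cases $\partial_\infty$ is given by the limit map $\pi$ of $\cN$. By Lemma \ref{LemmaCenter}(iv) and Proposition \ref{PropSmooth},
\begin{equation}\label{reduction}
\omega\big(d\Phi(p_1,v_1),\,d\Phi(p_2,v_2)\big)=\omega\big(d\pi(p_1),\,d\pi(p_2)\big)
\end{equation}
for all tangent vectors $(p_j,v_j)$ to $\cN\times X^s$. If $(u_j,p_j,v_j)\in\ker\cE$, the left side equals $\omega(Ru_1,Ru_2)$, which vanishes by (\ref{Green}). Hence $\partial_\infty^*\omega=0$.

Suppose that $(u_1,p_1,v_1)\in\ker\cE$ and $d\pi(p_1)=0$. By (\ref{Green}) and (\ref{reduction}), the functional $(u_1,-\omega(\,\cdot\,,Ru_1))$ annihilates the image of $\cE$. It is therefore a multiple of $\varepsilon$, and so $u_1$ is tangent to the $U(1)$ orbit. Thus $\partial_\infty$ is an immersion on $M_0$ and on $M_\Theta$. Their dimensions $g$ and $g-1$ are half those of $\Jac$ and $\Tsm$. This proves (ii).

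\medskip
\noindent\emph{Orientability.} It suffices to consider a loop in $M_0$. For a monopole on the loop, with limit $a$, linearize (\ref{flow}) along its trajectory. Let $Q\subset X$ be the space of values at time $T$ of the bounded solutions on $[T,\infty)$. Take $T$ large, uniformly along the loop. In any of the local descriptions above, $Q$ contains the image of $d\Phi$, and it projects injectively to $X^c\oplus X^s$ by uniqueness in setting (c). So $Q$ equals this image. The spectral projections of $D_a$ and $D_{a_0}$ differ by compact operators. By Lemma \ref{LemmaCenter}(ii) and (iii), $Q$ is then the graph of a compact operator $\fh\oplus X^s_a\to X^u_a$.

Consequently $\cE$ has the same kernel and cokernel as an operator $\cT\to\cT'\oplus X^u_a$, which varies continuously along the loop and differs by a compact operator from
$$(b,\psi)\mapsto\big(*db,\ D_B\psi,\ \Pi^u_a(\psi|_\Sigma)\big).$$
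This last family is the sum of a fixed operator and a complex linear family. Gauge transformations act trivially on the first summand and complex linearly on the second. So its determinant line over the loop is trivial, and by linear homotopy so is that of $\cE$. The orbit direction and the cokernel of $\cE$ are trivialized by $(0,i\Psi)$ and $\varepsilon$. Hence $TM_0$ is orientable over the loop. This completes the proof of (i). \qed

\section{Proof of Theorem \ref{Main2}}

Assume that $b_2(W)=0$. Then $H^1(W;\R)$ restricts isomorphically to a Lagrangian subspace $\mathfrak l\subset\fh$. The equation $*db=\nu+\zeta$ is always solvable. Its solutions modulo gauge form a $g$-torus, which $\partial_\infty$ maps by a finite covering to a subtorus parallel to $\mathfrak l$.

Let $\chi(t)$ vanish for $t\le-1$ and equal one for $t\ge0$. For $a\in\fh$, adding $*d(\chi a)$ to $\zeta$ translates the subtorus by $a$. By density, the continuous linear map $\cP\to\fh/\mathfrak l$ which records the translation is onto. Sard's theorem shows that, for generic $\zeta$, the subtorus is transverse to all strata. It then meets $\Theta$ in a set of dimension at most $g-2$.

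Suppose that $g\ge2$. We claim that $T_w\Theta+\mathfrak l=\fh$ for some $w\in\Tsm$. Otherwise every normal line of $\Tsm$ meets the totally real subspace $\mathfrak l^\perp$ nontrivially. The antiholomorphic map $w\mapsto(T_w\Theta)^\perp$ then takes values in the totally real submanifold $\mathbb{P}(\mathfrak l^\perp)$ of $\mathbb{P}(\fh)$, so it is constant. This makes $\Theta$ a translate of a subtorus, contradicting ampleness. Thus some translate of our subtorus meets $\Tsm$ transversely at a point, and this intersection persists for nearby $\zeta$. This proves the last sentence of the theorem.

To study the irreducibles near the torus, we blow up as in \cite{KM}. Write the spinor as $s\Psi$ with $s>0$. Then (\ref{fiber}) becomes
\begin{equation}\label{blown}
*db+s^2\Pi q(\Psi)=\nu+\zeta,\qquad D_B\Psi=0,\qquad R(b,\Psi)=\hat\Phi,
\end{equation}
where $\hat\Phi$ is obtained from $\Phi(p,sv)$ by dividing the spinor component by $s$. We use this system in two cases.
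\begin{itemize}
\item[(A)] $r(a_0)=0$ and $p=(a,0)$.
\item[(B)] $r(a_0)=1$ and $p$ is the point of $\cS_\Theta$ with coordinates $w$, $\vartheta$ and $\varrho=s$.
\end{itemize}
In both cases the spinor component of $\Phi(p,sv)$ vanishes at $s=0$. So $\hat\Phi$ extends to $s=0$, with the loss of one derivative, and takes values in $\mu^{-1}(0)$. By Lemma \ref{LemmaCenter}(iii), at $s=0$ it parametrizes the pairs $(a,\upsilon)$ with $\upsilon\in X^s_a$ in case (A). In case (B) it parametrizes the pairs $(w,\phi+\upsilon)$ with
$$\upsilon\in X^s_w,\qquad\phi\in K_w,\qquad\|\phi_+\|=\|\phi_-\|=1.$$

\begin{Lemma}\label{LemmaBlow}
For generic $\zeta$, near any solution with $s=0$ and $\Psi\ne0$, the solution set of (\ref{blown}) is the product of a manifold with an interval $0\le s<s_0$. The manifold has dimension $g+1$ in case (A) and $g-1$ in case (B).
\end{Lemma}

\begin{proof}
Fix $s=0$. The Dirac equation gives $\mu(R(b,\Psi))=0$, and $\Psi|_\Sigma\ne0$ by unique continuation. We may therefore repeat the proof of Proposition \ref{PropTrans}, with $e=2g$ in both cases, once we have the analogue of Lemma \ref{LemmaAnn}. The implicit function theorem, with $s$ as a parameter, then gives the result.

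So let $(b^*,\psi^*,\ell)$ be an annihilating functional with $b^*$ orthogonal to $\cP$. As in Lemma \ref{LemmaAnn}, in the interior we obtain
$$D_B\psi^*=0,\qquad *db^*+dq_\Psi(\psi^*)=0,$$
and $db^*=0$ on the collar. On some ball, then, $\Psi\ne0$ and $\psi^*=i\xi\Psi$. The Dirac equation makes $\xi$ constant, and $\psi^*=i\xi\Psi$ everywhere by unique continuation. Subtracting $\xi\varepsilon$, we may assume that $\psi^*=0$. Then $\ell$ vanishes on spinors, and
$$\langle*db',b^*\rangle+\ell(P(b'|_\Sigma))=0$$
for all forms $b'$ in the slice. Take $b'=\chi a$ with $a\in\fh$. Since $*d(\chi a)$ lies in the closure of $\cP$, we get $\ell=0$. Hence $b^*$ is orthogonal to the image of $*d$. This image consists of all coclosed forms, because $b_2(W)=0$. So $b^*=0$.
\end{proof}

We prove (i). In case (A), the solutions with $s=0$ are exactly the restrictions to $W_T$ of the pairs consisting of a reducible and an $L^2$ harmonic spinor on $W$. Impose the normalization $\|\Psi\|_{L^2(W_0)}=1$, which is a transverse condition at $s=0$ because $\Psi$ can be rescaled. Then divide by $U(1)$. By Lemma \ref{LemmaBlow} we obtain a $g$-manifold with boundary. Its part with $s>0$ is an open subset of $M_0$, and its boundary consists of the pairs $([B],\C\Psi)$ in the statement. Its topology is that of convergence of $(B,s,\Psi)$ on $W_0$ modulo gauge, and so does not depend on $a_0$ or $T$.

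It remains to see that this boundary compactifies $M_0$ near a reducible $B$ with limit $a\notin\Theta$. Let $(B_j,s_j\Psi_j)$ be irreducible monopoles converging to $(B,0)$, normalized for the moment by $\|\Psi_j\|_{H^1(W_T)}=1$. Then $s_j\to0$, and they solve (\ref{blown}) with $v_j=\Pi^s(\Psi_j|_\Sigma)$ bounded. It follows that $D_B\Psi_j\to0$ and $\Pi^u_a(\Psi_j|_\Sigma)\to0$. This boundary problem is Fredholm, so a subsequence of the $\Psi_j$ converges in $H^1$ to a nonzero solution with $s=0$. The limit is nonzero on $W_0$ by unique continuation, and so defines a boundary point.

Finally, we prove (ii). Let $B$ be a reducible with limit $w\in\Tsm$. The index computation in Proposition \ref{PropTrans} shows that the harmonic spinors on $W_T$ with boundary value in $K_w\oplus X^s_w$ have complex dimension one more than those with boundary value in $X^s_w$. So there is a harmonic spinor with boundary value $\phi+\upsilon$, where $\upsilon\in X^s_w$ and $0\ne\phi\in K_w$. Since $J$ maps $X^s_w$ to $X^u_w$, we have $\mu(w,\phi)=\mu(w,\phi+\upsilon)=0$. After rescaling, $\|\phi_+\|=\|\phi_-\|=1$, and we have a solution of (\ref{blown}) with $s=0$ in case (B). By Lemma \ref{LemmaBlow}, it is a limit of solutions with $s>0$. These are genuine solutions of (\ref{fiber}) with $p\in\cS_\Theta$. They define points of $M_\Theta$ converging to $[B,0]$. \qed

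\begin{thebibliography}{ACGH}

\bibitem{ACGH} E. Arbarello, M. Cornalba, P. Griffiths, and J. Harris. \textit{Geometry of algebraic curves, Volume I.} Springer, New York, 1985.
\bibitem{Ar} N. Aronszajn. \textit{A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order.} J. Math. Pures Appl. 36 (1957), 235--249.
\bibitem{APS} M. F. Atiyah, V. K. Patodi, and I. M. Singer. \textit{Spectral asymmetry and Riemannian geometry. I.} Math. Proc. Cambridge Philos. Soc. 77 (1975), 43--69.
\bibitem{Bar} C. B\"ar. \textit{On nodal sets for Dirac and Laplace operators.} Comm. Math. Phys. 188 (1997), 709--721.
\bibitem{CMW} A. Carey, M. Marcolli, and B.-L. Wang. \textit{The geometric triangle for 3-dimensional Seiberg-Witten monopoles.} arXiv:math/9907065.
\bibitem{Chen} W. Chen. \textit{The Seiberg-Witten theory of homology 3-spheres.} arXiv:dg-ga/9703009.
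\bibitem{Don} S. Donaldson. \textit{Topological field theories and formulae of Casson and Meng-Taubes.} Geom. Topol. Monogr. 2 (1999), 87--102.
\bibitem{Fen} N. Fenichel. \textit{Geometric singular perturbation theory for ordinary differential equations.} J. Differential Equations 31 (1979), 53--98.
\bibitem{Kh} T. Khandhawit. \textit{A new gauge slice for the relative Bauer-Furuta invariants.} Geom. Topol. 19 (2015), 1631--1655.
\bibitem{KM} P. Kronheimer and T. Mrowka. \textit{Monopoles and three-manifolds.} Cambridge University Press, Cambridge, 2007.
\bibitem{Lim} Y. Lim. \textit{Seiberg-Witten moduli spaces for 3-manifolds with cylindrical-end $T^2\times\R^+$.} Commun. Contemp. Math. 2 (2000).
\bibitem{Loj} S. {\L}ojasiewicz. \textit{Une propri\'et\'e topologique des sous-ensembles analytiques r\'eels.} Les \'equations aux d\'eriv\'ees partielles (Paris, 1962), 87--89, CNRS, Paris, 1963.
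\bibitem{MMR} J. Morgan, T. Mrowka, and D. Ruberman. \textit{The $L^2$-moduli space and a vanishing theorem for Donaldson polynomial invariants.} International Press, Cambridge, MA, 1994.
\bibitem{N} T. Nguyen. \textit{Lagrangian correspondences and Donaldson's TQFT construction of the Seiberg-Witten invariants of 3-manifolds.} Algebr. Geom. Topol. 14 (2014), 863--923. arXiv:1111.3672.
\bibitem{OS} P. Ozsv\'ath and Z. Szab\'o. \textit{The theta divisor and three-manifold invariants.} arXiv:math/0006192.
\bibitem{Shub} M. Shub. \textit{Global stability of dynamical systems.} Springer, New York, 1987.
\bibitem{Wang} D. Wang. \textit{Monopoles and Landau-Ginzburg models I.} arXiv:2004.06227.
\bibitem{Yang} Q. Yang. \textit{The Seiberg-Witten equations on 3-manifolds with boundary.} PhD Thesis, California Institute of Technology, 1999.

\end{thebibliography}
\end{document}
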